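\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_{\Gamma}}
\newcommand{\edge}[1]{\;\overset{#1}{\rule[0.5ex]{2.2em}{0.5pt}}\;}

\title{Artin groups of infinite type: acylindrical hyperbolicity from a Coxeter element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney and Morris-Wright proved that an Artin group $\AG$ on at least two generators is acylindrically hyperbolic when $\G$ is not a join. We give a short proof by following one element, the product of the standard generators, through several Bass--Serre trees. The only fact about Artin groups that we use is van der Lek's theorem on standard parabolic subgroups. The same trees give their theorem on trivial centers.
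\end{abstract}

\maketitle

\section{Introduction and Background}

Let $\G$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq 2$. Its \emph{Artin group} is
$$\AG=\langle\, S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for each edge } \{s,t\}\,\rangle .$$
The graph is a \emph{join} if $S$ can be divided into two nonempty parts with every vertex of one part adjacent to every vertex of the other. It is the \emph{star of a vertex} if some vertex is adjacent to all the rest. Neither notion involves the labels.

In \cite{CMW}, Charney and Morris-Wright showed that $\AG$ is centerless if $\G$ is not the star of a vertex, and acylindrically hyperbolic if $\G$ has at least two vertices and is not a join. They worked with the clique-cube complex, which is CAT(0) by a theorem of Godelle and Paris \cite{GP1}. For acylindrical hyperbolicity they applied a criterion of Chatterji and Martin \cite{ChM}. This requires showing that the complex is irreducible, that the action is essential and non-elementary, and that two hyperplane stabilizers have finite intersection.

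The theorem on centers has since received a proof of a few lines, due to Jankiewicz and Montee \cite{JM}. For acylindrical hyperbolicity we know of two later approaches, both of which reach every irreducible Artin group whose graph is not a clique. Kato and Oguni \cite{KO1,KO2} refine the argument with cube complexes. Charney, Martin and Morris-Wright \cite{CMM} instead split $\AG$ as an amalgamated product and use a criterion of Minasyan and Osin \cite{MO}, which asks that the edge group meet one of its conjugates in a finite group. They find this conjugate by a descending chain argument, under the hypothesis that intersections of conjugates of the edge group are parabolic. That hypothesis is supplied by a recent preprint of OpenAI \cite{OAI}, which proves the Parabolic Intersection Conjecture using a categorical action.

We also use the Minasyan--Osin criterion, but we write the conjugating element down. If $\G$ has $n$ vertices and is not a join, it is $c^{\,n-1}$, where $c=s_1\cdots s_n$ is the product of the generators in a suitable order. The point is to use all the splittings of $\AG$ given by pairs of non-adjacent vertices. In each of their trees the axis of $c$ has the same simple description, and so a fixed segment in one tree produces a slightly shorter fixed segment in the next. No cube complex is needed, nor any structure theorem for intersections of conjugates of parabolic subgroups.

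Lemmas \ref{axis} and \ref{trivial intersection}, which carry this out, are the new part of the proof. The use of the complement graph to reach every generator comes from \cite{CMW}, and the idea of applying the criterion to these splittings comes from \cite{CMM} and from the treatment of graph products in \cite{MO}.

Section \ref{trees} describes the trees. Section \ref{centers} proves the theorem on centers (Theorem \ref{thm: center}); here the argument is that of \cite{JM}, and we do not improve on it. Section \ref{acyl} proves acylindrical hyperbolicity (Theorem \ref{thm: acyl}). The last section is a supplement, showing that with one further known lemma a tree also gives a short proof of the more general theorem of Kato and Oguni.

\section{Introducing the Trees}\label{trees}

For $X\subseteq S$, let $A_X$ be the subgroup of $\AG$ generated by $X$, so that $A_\emptyset=\{1\}$. The following classical result underlies all the proofs mentioned above. A short algebraic proof can be found in \cite{God}.

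\begin{theorem}[van der Lek \cite{vdL}]\label{vdL}
For $X,Y\subseteq S$, the natural map to $A_X$ from the Artin group of the full subgraph on $X$ is an isomorphism, and $A_X\cap A_Y=A_{X\cap Y}$.
\end{theorem}

Number the vertices $s_1,\dots,s_n$, for now in any order, and put $P_i=A_{S\smallsetminus\{s_i\}}$. Theorem \ref{vdL} gives
\begin{equation}\label{two facts}
s_i\notin P_i \qquad\text{and}\qquad P_1\cap\dots\cap P_n=\{1\}.
\end{equation}
If $s_i$ and $s_j$ are distinct and non-adjacent, then no defining relation involves both of them, and so
$$\AG=P_i*_C P_j, \qquad\text{where } C=A_{S\smallsetminus\{s_i,s_j\}}=P_i\cap P_j .$$
Here $P_i\neq C\neq P_j$, because $s_j\in P_i\smallsetminus C$ and $s_i\in P_j\smallsetminus C$.

\begin{definition}
Let $T_{ij}$ be the Bass--Serre tree of this splitting \cite[I.4.1]{Ser}. Its vertices are the cosets $gP_i$ and $gP_j$, and its edges are the cosets $gC$, with $gC$ joining $gP_i$ to $gP_j$. The group $\AG$ acts by left multiplication.
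\end{definition}

In a tree, a path that does not backtrack is a geodesic, and an automorphism that fixes two vertices fixes every vertex between them. Note also that an element fixes the coset $gP_i$ exactly when it lies in $gP_ig^{-1}$. This condition is the same in every tree having $gP_i$ as a vertex.

\begin{lemma}\label{axis}
Let $c=s_1s_2\cdots s_n$, and suppose that $i<j$ and that $s_i,s_j$ are non-adjacent. Then
$$\dots,\ P_i,\ P_j,\ cP_i,\ cP_j,\ c^2P_i,\ c^2P_j,\ \dots$$
are the successive vertices of a geodesic line in $T_{ij}$.
\end{lemma}

\begin{proof}
Write $c=xy$ with $x=s_1\cdots s_i$ and $y=s_{i+1}\cdots s_n$. The word $x$ omits $s_j$ and contains $s_i$ exactly once, so $x\in P_j\smallsetminus P_i$ by \eqref{two facts}. In the same way, $y\in P_i\smallsetminus P_j$. Thus the edge $xC$ joins $xP_j=P_j$ to $xP_i=cP_i$, and we have a $c$-invariant path
$$\cdots\ P_i\edge{C}P_j\edge{xC}cP_i\edge{xyC}cP_j\ \cdots$$
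It does not backtrack, since neither $x$ nor $y$ lies in $C$.
\end{proof}

\section{Trivial Centers}\label{centers}

The center of an amalgamated product with two proper factors lies in the edge group. This was applied to Artin groups in \cite{GP2} and \cite{JM}. We include the argument for completeness.

\begin{lemma}\label{center lemma}
If $s_i$ and $s_j$ are distinct and non-adjacent, then the center of $\AG$ lies in $P_i$.
\end{lemma}

\begin{proof}
The edges of $T_{ij}$ at the vertex $P_i$ are the cosets $pC$ with $p\in P_i$. As $C\neq P_i$, none of them is fixed by the whole group $P_i$. Hence this group fixes only one vertex. If $z$ is central, the group also fixes $zP_i$, so $zP_i=P_i$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{CMW}}]\label{thm: center}
If $\G$ is not the star of a vertex, then $\AG$ has trivial center.
\end{theorem}

\begin{proof}
Lemma \ref{center lemma} applies to every $i$, so the center lies in $P_1\cap\dots\cap P_n=\{1\}$.
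\end{proof}

\section{Acylindrical Hyperbolicity}\label{acyl}

An isometric action is \emph{acylindrical} if, given $\epsilon>0$, there are $R$ and $N$ such that no more than $N$ group elements move both of two given points by at most $\epsilon$, whenever those points are at least $R$ apart. A group is \emph{acylindrically hyperbolic} if it acts acylindrically with unbounded orbits on a hyperbolic space and is not virtually cyclic \cite{Osin}. We use the following general criterion.

\begin{theorem}[{Minasyan and Osin \cite[Corollary 2.2]{MO}}]\label{MO}
Let $G=P*_CQ$ with $P\neq C\neq Q$. If $C\cap gCg^{-1}$ is finite for some $g\in G$, then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{theorem}

Suppose that $\G$ is not a join. Then its complement graph is connected, so we can number the vertices in such a way that
\begin{equation}\label{order}
\text{for each $j>1$ there is an $i<j$ with $s_i$ and $s_j$ non-adjacent in $\G$.}
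\end{equation}

\begin{lemma}\label{trivial intersection}
If \eqref{order} holds and $c=s_1s_2\cdots s_n$, then $P_1\cap c^{\,n-1}P_1c^{-(n-1)}=\{1\}$.
\end{lemma}

\begin{proof}
Let $a$ lie in this intersection. We show by induction on $j$ that $a$ fixes the cosets $P_j$ and $c^kP_j$ for some $k\geq n-j$. For $j=1$ this is our assumption.

For $j>1$, choose $i<j$ as in \eqref{order}. By induction, $a$ fixes $P_i$ and $c^kP_i$ for some $k\geq n-i\geq 1$. By Lemma \ref{axis}, the vertices $P_j$ and $c^{k-1}P_j$ lie between these two in $T_{ij}$, so $a$ fixes them as well. Since $k-1\geq n-j$, the induction is complete.

In particular $a\in P_j$ for every $j$, and \eqref{two facts} gives $a=1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{CMW}}]\label{thm: acyl}
If $\G$ has at least two vertices and is not a join, then $\AG$ is acylindrically hyperbolic.
\end{theorem}

\begin{proof}
Number the vertices as in \eqref{order}. Then $s_1$ and $s_2$ are non-adjacent, so $\AG=P_1*_CP_2$ with $P_1\neq C\neq P_2$. As $C\subseteq P_1$, Lemma \ref{trivial intersection} shows that $C$ meets $c^{\,n-1}Cc^{-(n-1)}$ trivially. Finally, $\AG$ is not virtually cyclic, since $A_{\{s_1,s_2\}}$ is free of rank two. Theorem \ref{MO} now applies.
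\end{proof}

\begin{remark}
Theorem \ref{MO} is only a convenience. By \cite[Theorem 1.2]{Osin}, a group that is not virtually cyclic is acylindrically hyperbolic if it acts on a hyperbolic space with a loxodromic element satisfying the WPD condition, and we can check this directly for $c$ acting on $T_{12}$.

By Lemma \ref{axis}, $c$ is loxodromic, and by Lemma \ref{trivial intersection} the segment $\sigma=[P_1,c^{\,n-1}P_1]$ of its axis has trivial pointwise stabilizer. Given $\epsilon$, put $p=c^{-m}P_1$ and $q=c^{\,n-1+m}P_1$ with $2m>\epsilon$. Suppose that $g$ moves both $p$ and $q$ by at most $\epsilon$. Then $g\sigma$ is contained in $[gp,p]\cup[p,q]\cup[q,gq]$ and stays more than $\epsilon$ away from $gp$ and $gq$, so $g\sigma\subseteq[p,q]$. This leaves finitely many possibilities for $g|_\sigma$, and hence for $g$, which is the WPD condition.
\end{remark}

\section{Remarks on Joins}

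Both theorems are now proved. We close by showing how a tree handles joins, at the price of one more fact about Artin groups. Call $\AG$ \emph{irreducible} if $\G$ has no join decomposition in which all edges between the two parts are labeled $2$. For $v\in S$, let $v^\perp$ be the set of vertices joined to $v$ by an edge labeled $2$. Kato and Oguni \cite[Section 2.3]{KO2} deduce from a result of Godelle \cite[Proposition 3.3]{God} that
\begin{equation}\label{Godelle}
A_X\cap vA_Xv^{-1}=A_{X\cap v^\perp}\qquad\text{for } X\subseteq S \text{ and } v\in S\smallsetminus X .
\end{equation}

The next theorem is known. Acylindrical hyperbolicity and finiteness of the center are proved in \cite{KO2}, and triviality of the center follows from \cite{OAI} together with Lemma \ref{center lemma}. Our proof is an explicit version of the doubling of segments in \cite{CMM}, with \eqref{Godelle} in place of the hypothesis on intersections.

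\begin{theorem}
If $\AG$ is irreducible and $\G$ is not a clique, then $\AG$ is acylindrically hyperbolic and has trivial center.
\end{theorem}

\begin{proof}
Start with non-adjacent vertices $s_1,s_2$. By irreducibility we can number the others so that $s_{k+1}\notin X_k$, where $X_k=s_1^\perp\cap\dots\cap s_k^\perp$. Note that $X_n=\emptyset$. Put $C=P_1\cap P_2$, and for $k\geq 2$ define
$$g_2=s_1s_2,\qquad g_{k+1}=g_k\,s_{k+1}\,g_k,\qquad K_k=C\cap g_kCg_k^{-1}.$$
Follow the edge $uC$ of $T_{12}$ as $u$ runs through the prefixes of the word $g_k$. A letter $s_1$ moves it to a different edge at $uP_2$, a letter $s_2$ moves it to a different edge at $uP_1$, and any other letter leaves it in place. Since $s_1$ and $s_2$ alternate in $g_k$, these edges form a geodesic, and $K_k$ fixes all of them.

We claim that $K_k\subseteq A_{X_k}$. An element $a\in K_2$ fixes $C$, $s_1C$ and $s_1s_2C$. By \eqref{Godelle} it lies in $A_{s_1^\perp}$, so $a=s_1^{-1}as_1$ fixes $s_2C$, and therefore $a\in A_{s_2^\perp}$ too. Thus $a\in A_{X_2}$.

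Now assume the claim for $k$, let $a\in K_{k+1}$, and write $g=g_k$ and $v=s_{k+1}$. Then $a$ fixes $C$, $gC=gvC$ and $gvgC$, so both $a$ and $(gv)^{-1}a(gv)$ lie in $K_k\subseteq A_{X_k}$. As $g$ is a word in $s_1,\dots,s_k$, it commutes with $a$. Hence $a\in A_{X_k}\cap vA_{X_k}v^{-1}=A_{X_{k+1}}$, proving the claim.

It follows that $K_n=\{1\}$. Since $A_{\{s_1,s_2\}}$ is free of rank two, Theorem \ref{MO} shows that $\AG$ is acylindrically hyperbolic. By Lemma \ref{center lemma} the center lies in $C$, and so it lies in $K_n$.
\end{proof}

\end{document}
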